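\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Rp}{\mathbb R_{>0}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\IG}{\operatorname{IG}}
\newcommand{\OG}{\operatorname{OG}}
\newcommand{\Meas}{\operatorname{Meas}}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\Span}{\operatorname{span}}
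\newcommand{\rt}{\vec\tau}
\newcommand{\lt}{\overleftarrow{\tau}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\emp}{\varnothing}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\hV}{\widehat V}
\newcommand{\hJ}{\widehat J}

\begin{document}

\title{The twist for all electroid cells and for the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
George constructed a twist map for well connected electrical networks, and asked for an extension to every electroid cell and for an analog for the Ising model. We solve both problems. The twist is a single homeomorphism from a space of polygons of maximal isotropic subspaces, stratified by matchings, onto the compactified space of electrical or Ising networks. As a consequence, the conductances of any reduced electrical network are biratios of Pfaffians of one explicit matrix, and the couplings of any reduced Ising network are given by biratios of principal minors.
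\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a reduced planar bipartite graph in a disk. It gives two coordinate systems on a positroid cell: edge weights, through the boundary measurement map of Postnikov \cite{Pos}, and the Pl\"ucker coordinates that label its faces. Muller and Speyer \cite{MS}, building on \cite{BFZ,MSc}, showed that an automorphism of the cell, the \emph{twist}, turns the change of coordinates into a monomial map. This inverts the boundary measurement map on every cell.

Now let $G$ be a reduced graph in a disk with $n$ boundary vertices, some of which may be glued together. Its medial strands define a matching $\mu$ of $[2n]$. Let $\cR_G$ be the space of positive conductances on $G$. By \cite{Lam,BGKT,CGS}, the response of the network defines a homeomorphism $\Meas_G$ from $\cR_G$ to an \emph{electroid cell} $\cX_\mu^{>0}$, and these cells partition the nonnegative part $\IG_{\ge0}$ of a Lagrangian Grassmannian $\IG$. Let $\cB_G$ be the space of positive functions $B$ on the vertices and faces of $G$. Following \cite{GK}, define $q_G:\cB_G\to\cR_G$ by
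\begin{equation}\label{eq:q}
c(e)=\frac{B_uB_v}{B_fB_g},
\end{equation}
where $u,v$ are the endpoints of the edge $e$ and $f,g$ are the faces beside it.

Suppose that $G$ is \emph{well connected}, meaning that every two strands cross. Henriques and Speyer \cite{HS} identified $\cB_G$ with a positive orthogonal Grassmannian $\widetilde{\OG}_{>0}(n+1,2n)$ by means of Cartan coordinates. George \cite[Theorems 1.1 and 1.2]{Geo} constructed a twist from $\widetilde{\OG}_{>0}(n+1,2n)/\Rp^{n+1}$ to the top cell of $\IG_{\geq0}$ that corresponds to $q_G$. He asked for a stratified space and a twist that do the same for all cells \cite[Problem 1.3]{Geo}, and for a twist for the Ising model \cite[Problem 1.4]{Geo}. The direct extension of his construction fails on lower cells (Remark~\ref{rem:fail}).

Our stratified space consists of \emph{framed polygons} up to isometry. A polygon is a cyclic sequence of $2n$ maximal isotropic subspaces of a $2n$-dimensional quadratic space, with no common nonzero vector, in which consecutive terms meet in codimension one. A framing is a point of an orthogonal Grassmannian transverse to the polygon. We show that polygons are classified by matchings, which stratifies the space $\cP$ of framed polygons.

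\begin{theorem}[cf.\ Theorems~\ref{thm:homeo} and \ref{thm:main}]\label{thm:intro1}
There is a homeomorphism $\rt:\cP\to\IG$ that takes the strata to the open electroid varieties. It restricts to a homeomorphism from the nonnegative part $\cP_{\ge0}=\bigsqcup_\mu\cP_\mu^{>0}$ onto $\IG_{\ge0}$. For every reduced graph $G$ with matching $\mu$, Cartan coordinates define a map $\Psi_G$ that completes a commutative diagram of homeomorphisms
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=5em]
\cB_G/\Rp^{n+1}\arrow[r,"q_G","\sim"'] & \cR_G\arrow[d,"\Meas_G","\sim"']\\
\cP_\mu^{>0}\arrow[u,"\Psi_G","\sim"']\arrow[r,"\rt","\sim"'] & \cX_\mu^{>0}.
\end{tikzcd}
\end{equation}
\end{theorem}

For well connected $G$ this is George's diagram. The theorem gives more than his problem asks for, since the twist is also continuous across strata and is defined at every complex point. The quotient by $\Rp^{n+1}$ is forced by dimension; see Remark~\ref{rem:strata} for a version whose strata are the spaces $\cB_G$ themselves.

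The inverse of $\rt$ is explicit. View $X\in\IG$ as a space of functions on the $2n$ boundary arcs $d_i$ between the strand endpoints. Let $\ell_k<r_k$ be the endpoints of the $k$th strand, and let $J(u)$ be the set of strands that separate a vertex or face $u$ from $d_0=d_{2n}$.

\begin{theorem}[cf.\ Theorem~\ref{thm:left} and Corollary~\ref{cor:inverse}]\label{thm:intro2}
Let $G$ be a reduced graph and let $X$ be a point of its open electroid variety. For each strand $k$ choose any $h_k\in X$ that vanishes on $d_{\ell_k},\dots,d_{r_k-1}$ but not on $d_{\ell_k-1}$. Define a skew-symmetric matrix $A$ by
\[
A_{0k}=h_k(d_0),\qquad A_{kl}=\sum_{i=1}^{\ell_k}\big(h_k(d_i)h_l(d_{i-1})-h_k(d_{i-1})h_l(d_i)\big)\quad(1\le k<l\le n).
\]
Let $B_u=\Sigma_{J(u)}(A)$ be the signed Pfaffian defined in \eqref{eq:cartan}. Then $X=\Meas_G(c)$ for some nonzero complex conductances $c$ if and only if no $B_u$ vanishes. In that case $c$ is given by \eqref{eq:q}.
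\end{theorem}

Galashin and Pylyavskyy \cite{GP} identified the space of boundary correlations of planar Ising networks with a nonnegative orthogonal Grassmannian $\OG_{\ge0}$, whose cells are also indexed by matchings. We encode a coupling constant $\beta_e>0$ by $c(e)=\sinh^2(2\beta_e)$. Replacing the quadratic space by a symplectic space solves the second problem, again for all cells.

\begin{theorem}[cf.\ Theorem~\ref{thm:main} and Corollary~\ref{cor:inverse}]\label{thm:intro3}
For framed polygons in a symplectic space, there is a homeomorphism $\rt:\cP_{\ge0}\to\OG_{\ge0}$ that completes the diagram \eqref{eq:square} for every reduced Ising network. The top stratum is the positive Lagrangian Grassmannian of Kenyon and Pemantle \cite{KP1,KP2} modulo a torus. We have $\sinh^2(2\beta_e)=B_uB_v/(B_fB_g)$, where the $B$ variables are signed principal minors of the symmetric matrix \eqref{eq:Aising}.
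\end{theorem}

Recursive solutions of the inverse problem were given in \cite{CIM} for electrical networks and in \cite{GP} for Ising networks. Kenyon and Wilson \cite{KW} found Pfaffian formulas for one standard graph in each electroid cell. George's formulas apply to every graph in the top cell, and Theorem~\ref{thm:intro2} applies to every graph in every cell. Kazakov \cite{Kaz} recovers conductances by a different route, through the chamber ansatz for the ambient Grassmannian. Shen, Smith and Speyer \cite{SSS} proved that electroid varieties are irreducible and form a stratification, and that $\Meas_G$ extends to an embedding of a complex torus. Theorem~\ref{thm:intro2} describes the image and the inverse of that embedding.

Several of our ingredients are familiar. Functions like the $h_k$ drive the algorithm of \cite{CIM}. The sum defining $A_{kl}$ is a discrete Moutard potential, and Pfaffians of such potentials appear in \cite{NS}. Its Ising counterpart is the primitive of a squared fermion, as in \cite{Smi,Che}. Related cyclic configurations in symplectic spaces are studied in \cite{CO}. We close with a question suggested by Proposition~\ref{prop:stab}.

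\begin{problem}
Do the variables $B_u$, as $G$ varies with $\mu$ fixed, give the coordinate ring of a torus bundle over the open electroid variety the structure of a Laurent phenomenon algebra?
\end{problem}

\section{Background on networks and Grassmannians}

We treat the \emph{electrical case} and the \emph{Ising case} in parallel and use the same symbols for both. We abbreviate $I\cup\{k\}$ to $Ik$.

\subsection{Reduced graphs in the disk}

Mark points $t_1,\dots,t_{2n}$ clockwise on the boundary of a disk. Let $d_i$ be the arc from $t_i$ to $t_{i+1}$, with indices modulo $2n$. Join the $t_i$ in pairs by $n$ simple curves, called \emph{strands}, so that all intersections are transversal, no three strands share a point, and no two strands meet twice. We also write $d_i$ for the region that contains this arc. Color the regions black and white in checkerboard fashion, with $d_i$ black for odd $i$.

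The black regions, white regions and crossings are the vertices, faces and edges of a \emph{reduced graph} $G$. Its boundary vertices are $d_1,d_3,\dots,d_{2n-1}$. Some of them may coincide, so cactus graphs \cite{Lam} are included. The strands define a matching $\mu$ of $[2n]$, and two reduced graphs have the same matching exactly when they are related by Y-$\Delta$ moves \cite{CGV,Lam}.

Number the strands so that strand $k$ joins $t_{\ell_k}$ to $t_{r_k}$, where $\ell_k<r_k$ and $\ell_1<\dots<\ell_n$. The \emph{inside} of a strand is the side not containing $d_0$. The \emph{label} $J(u)$ of a region $u$ is the set of strands that have $u$ inside. So $u$ is black if and only if $\#J(u)$ is odd, and
\[
J_i:=J(d_i)=\{k\mid \ell_k\le i<r_k\}\qquad(0\le i\le 2n)
\]
depends only on $\mu$. Around the crossing of strands $k<l$, the labels in clockwise order are $I,Ik,Ikl,Il$ for some $I$.

For $j<k$, we say that $j$ \emph{encloses} $k$ if $r_k<r_j$, and that $j$ and $k$ are \emph{disjoint} if $r_j<\ell_k$. In all other cases they cross. A set of strands is \emph{admissible} if it contains no disjoint pair and contains every strand that encloses one of its elements. Every label is admissible.

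The next lemma is a variant of the boundary triangle lemma of \cite{CIM}.

\begin{lemma}\label{lem:build}
Every reduced graph with $n\geq1$ arises from a smaller one by one of the following operations. Each creates one region and preserves the labels of the others.
\begin{enumerate}
\item[(a)] Add strand $n$, with $r_n=\ell_n+1$ and no crossings. The new region is the only one whose label contains $n$.
\item[(b)] Take strands $k<l$ with $r_l=i$ and $r_k=i+1$, where $i>\ell_n$, and make them cross next to the boundary. The label of $d_i$ changes from $Ik$ to $Il$. The new region is the only one whose label contains $l$ but not $k$.
\end{enumerate}
In particular, distinct regions have distinct labels.
\end{lemma}

\begin{proof}
Every endpoint after $t_{\ell_n}$ is some $t_{r_k}$, so no strand lies entirely inside strand $n$. If strand $n$ has no crossings, we are in case (a).

Otherwise, define a \emph{sector} to be a part of the inside of strand $n$ cut off by two half-strands that run from a crossing to endpoints after $t_{\ell_n}$, at least one of which has no further crossing. The last crossing on strand $n$ gives a sector. Choose a minimal one. Suppose that one of its sides has a further crossing, and take the one nearest to the boundary. The strand that enters there cannot leave through either side, so it cuts off a smaller sector, a contradiction. Hence the minimal sector is a triangular region, and undoing its crossing puts us in case (b).
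\end{proof}

\begin{lemma}\label{lem:extend}
The labels of any reduced graph are among the labels of some well connected graph.
\end{lemma}

\begin{proof}
Draw the strands in a half-plane with $t_1,\dots,t_{2n}$ on its boundary from left to right. Prolong them into the other half-plane by parallel rays leaning left from the $t_{\ell_k}$ and parallel rays leaning right from the $t_{r_k}$. This adds one crossing for each disjoint pair and no others. Cut off the picture by a large circle, and apply operation (b) until every pair crosses. The numbering of the strands and the old labels are unchanged.
\end{proof}

\subsection{\texorpdfstring{$B$}{B} variables}

The group $\Rp^{n+1}$ acts on $\cB_G$ by $B_u\mapsto s_0\big(\prod_{k\in J(u)}s_k\big)B_u$.

\begin{lemma}\label{lem:q}
The map $q_G$ induces a homeomorphism $\cB_G/\Rp^{n+1}\to\cR_G$. The same is true with $\C^\times$ in place of $\Rp$.
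\end{lemma}

\begin{proof}
The labels $I,Ik,Ikl,Il$ around a crossing show that $q_G$ is invariant. By induction using Lemma~\ref{lem:build},
\[
B\mapsto\big(q_G(B),\,B_{d_0},B_{d_{\ell_1}},\dots,B_{d_{\ell_n}}\big)
\]
is an invertible monomial map: each operation adds one variable, and one coordinate in which that variable has exponent $\pm1$. The group acts simply transitively on the last $n+1$ coordinates, because $k$ is the largest element of $J_{\ell_k}$.
\end{proof}

\subsection{Electrical networks}

Let $c$ be a nowhere zero function on the edges of $G$. A function $h$ on the regions is \emph{holomorphic} if
\begin{equation}\label{eq:CR}
h(f)-h(g)=c(e)\big(h(u)-h(v)\big)
\end{equation}
at every crossing $e$, where $u,f,v,g$ are the adjacent regions in clockwise order and $u$ is black. Let $\Meas_G(c)\subset\C^{2n}$ be the space of boundary values $(h(d_1),\dots,h(d_{2n}))$ of holomorphic functions. If $c>0$ and the boundary vertices are distinct, this space is given in terms of the response matrix $L$ by
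\begin{equation}\label{eq:response}
h(d_{2i-2})-h(d_{2i})=\sum_j L_{ij}\,h(d_{2j-1})\qquad(i\in[n]).
\end{equation}

The skew-symmetric form
\[
\Omega(h,h')=\sum_{i=1}^{2n}\big(h(d_{i-1})h'(d_i)-h(d_i)h'(d_{i-1})\big)
\]
has a two-dimensional kernel, spanned by the indicator functions $\one_\bullet$ and $\one_\circ$ of the black and white arcs. So isotropic subspaces have dimension at most $n+1$, and those of dimension $n+1$ contain $\one_\bullet$ and $\one_\circ$. They form the variety $\IG$. Let $\IG_{\ge0}$ consist of the points that become totally nonnegative when coordinates $2i-1$ and $2i$ are multiplied by $(-1)^{i-1}$ for every $i$. The \emph{open electroid varieties} are the nonempty intersections of $\IG$ with open positroid varieties. Thus two points lie in the same one exactly when all cyclic intervals of columns have the same ranks. Put $\cX=\IG$ and $\cX_{\ge0}=\IG_{\ge0}$.

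\begin{theorem}[\cite{Lam,BGKT,CGS}]\label{thm:lam}
The space $\IG_{\ge0}$ is a disjoint union of cells $\cX_\mu^{>0}$ indexed by matchings, and the cell of well connected graphs is dense. For every reduced $G$ with matching $\mu$, the map $\Meas_G:\cR_G\to\cX_\mu^{>0}$ is a homeomorphism.
\end{theorem}

These papers define $\Meas_G$ by counting groves. The description \eqref{eq:response} is \cite[Theorem 1.8]{CGS}, and glued boundary vertices are the limiting case in which the vertices are joined by edges of infinite conductance.

\subsection{Ising networks}

Let $\OG$ be the variety of $n$-dimensional subspaces of $\C^{2n}$ that are isotropic for $\sum_i(-1)^{i-1}h(t_i)h'(t_i)$. Here we write vectors as functions on the points $t_i$. Let $\OG_{\ge0}$ be its totally nonnegative part. The group $\{\pm1\}^{2n}$ acts by changing signs of coordinates, and we put $\cX=\OG/\{\pm1\}^{2n}$. Sign changes preserve the absolute values of Pl\"ucker coordinates, so the compact set $\cX_{\ge0}=\OG_{\ge0}$ embeds in $\cX$.

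Given $c\in\cR_G$, let $(m_{ij})$ be the boundary correlation matrix of the Ising model on $G$ with $\sinh^2(2\beta_e)=c(e)$. Let $\Meas_G(c)$ be the row span of the $n\times2n$ matrix whose $i$th row has the following entries in columns $2j-1$ and $2j$. They are $(1,1)$ if $i=j$, and otherwise $(-1)^{i+j}m_{ij}(1,-1)$, with an extra minus sign if $i<j$.

\begin{theorem}[Galashin and Pylyavskyy \cite{GP}]\label{thm:gp}
Theorem~\ref{thm:lam} holds for this map $\Meas_G$, with $\OG_{\geq0}$ in place of $\IG_{\geq0}$. The operations of Lemma~\ref{lem:build} act as follows on a matrix that represents $\Meas_G(c)$.
\begin{enumerate}
\item[(a)] Insert zero columns in positions $\ell_n$ and $\ell_n+1$, negate the columns to their right, and add a row with $1$ in the two new columns and $0$ elsewhere.
\item[(b)] Multiply the pair of columns $i,i+1$ by
$R_\theta=\left(\begin{smallmatrix}\cosh\theta&\sinh\theta\\ \sinh\theta&\cosh\theta\end{smallmatrix}\right)$, where $\theta>0$ and $\sinh^2\theta=c(e)^{(-1)^i}$ for the new edge $e$.
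\end{enumerate}
\end{theorem}

Rule (b) is their formula for adjoining a boundary spike or a boundary edge. Rule (a) adds an isolated boundary vertex or splits a boundary vertex into two glued ones, and it follows directly from the matrix above.

\subsection{Pfaffians and minors}

We write $A_{I,J}$ for a submatrix, $A_J$ for $A_{J,J}$, and $A/I$ for the Schur complement of $A_I$.

In the electrical case, let $\eps=-1$ and let $\cM$ be the space of complex skew-symmetric matrices indexed by $\{0,1,\dots,n\}$. For $J\subseteq[n]$, let $\hJ=J$ if $\#J$ is even and $\hJ=J\cup\{0\}$ otherwise. Define
\begin{equation}\label{eq:cartan}
\Sigma_J(A)=\begin{cases}-\pf A_{\hJ}&\text{if }\#J\equiv3\pmod 4,\\ \phantom{-}\pf A_{\hJ}&\text{otherwise.}\end{cases}
\end{equation}
The classical four-term Pfaffian identity \cite{Knu} becomes the \emph{cube recurrence}
\begin{equation}\label{eq:cube}
\Sigma_{Ijl}\Sigma_{Ik}=\Sigma_I\Sigma_{Ijkl}+\Sigma_{Ijk}\Sigma_{Il}+\Sigma_{Ikl}\Sigma_{Ij}\qquad(j<k<l).
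\end{equation}
The $\Sigma_J$ are the Cartan coordinates of \cite{HS} in the chart $\Sigma_\emp=1$. Let $\cM_{>0}$ be the set where all of them are positive. It is the slice $\Sigma_\emp=1$ of $\widetilde{\OG}_{>0}(n+1,2n)$.

In the Ising case, let $\eps=1$, let $\cM$ be the space of complex symmetric matrices indexed by $[n]$, and let $\hJ=J$. Define
\[
\Sigma_J(A)=(-1)^{\binom{\#J}{2}}\det A_J,\qquad \Sigma_{kl|I}(A)=(-1)^{\binom{\#I+1}{2}}\det A_{Ik,Il}.
\]
Up to sign conventions, these are the vertex and face variables of \cite{KP2}. Let $\cM_{>0}$ be the set where all of them are positive. This is what we mean by the positive Lagrangian Grassmannian. Suppose that $\Sigma_I(A)\neq0$. For $k,l\notin I$ put
\[
\zeta_k=(-1)^{\#\{j\in I\mid j>k\}},\qquad S_{kl}=(-1)^{\#I}\zeta_k\zeta_l(A/I)_{kl}.
\]
Sorting rows and columns in the Schur complement formula gives
\begin{equation}\label{eq:schur}
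\Sigma_{I\cup J}(A)=\Sigma_I(A)\Sigma_J(S),\qquad \Sigma_{kl|I\cup J}(A)=\Sigma_I(A)\Sigma_{kl|J}(S).
\end{equation}
In particular, the $2\times2$ case gives the polynomial identity
\begin{equation}\label{eq:face}
\Sigma_{kl|I}^2=\Sigma_{Ik}\Sigma_{Il}+\Sigma_I\Sigma_{Ikl}.
\end{equation}

In both cases $A^T=\eps A$ for $A\in\cM$, and we set $\Psi_G(A)=(\Sigma_{J(u)}(A))_u$, where $u$ runs over the regions of $G$.

\begin{proposition}\label{prop:onto}
For every reduced $G$ and every $B\in\cB_G$ with $B_{d_0}=1$, there is $A\in\cM_{>0}$ with $\Psi_G(A)=B$. In the electrical case, every nowhere zero complex $B$ with $B_{d_0}=1$ equals $\Psi_G(A)$ for some $A\in\cM$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:extend} we may assume that $G$ is well connected, so that it is dual to a rhombus tiling of a $2n$-gon.

\emph{Electrical case.} By \cite[Theorem 1 and Section 2]{HS}, positive values on the labels of $G$ extend uniquely to a positive solution $(B_J)_{J\subseteq[n]}$ of \eqref{eq:cube}, and each $B_J$ is a Laurent polynomial in the initial values. Put $A_{0k}=B_{\{k\}}$ and $A_{kl}=B_{\{k,l\}}$ for $k<l$. Then $\Sigma_J(A)=B_J$ by \eqref{eq:cube} and induction on $\#J$. The equation $\Psi_G(A)=B$ is an identity of Laurent polynomials, so it also holds over $\C^\times$.

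\emph{Ising case.} We use Lemma~\ref{lem:build} to construct a real $A$ with $\Psi_G(A)=B$ and with $\Sigma_{kl|I}>0$ at each crossing. For operation (a), add a row and a column. The new diagonal entry can be chosen to give the new region its value, since the cofactor of this entry is the minor of an old region.

For operation (b), add $\lambda$ times row and column $k$ to row and column $l$. The row and column sets of all minors fixed so far are old labels, and these contain $k$ whenever they contain $l$. So those minors do not change. The minor $\Sigma_{kl|I}$ changes by $\pm\lambda\Sigma_{Ik}$, so we can make it equal to $(B_{Ik}B_{Il}+B_IB_{Ikl})^{1/2}$. Then $\Sigma_{Il}=B_{Il}$ by \eqref{eq:face}.

Every $\Sigma_J$ and every $\Sigma_{kl|I}$ belongs to a region or a crossing of some well connected graph \cite[Section 3]{HS}. It therefore remains to check that a Y-$\Delta$ move preserves positivity, which is also observed in \cite{KP1}. By \eqref{eq:schur} we may take $n=3$. Expanding the minors gives
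\begin{equation}\label{eq:kashaev}
\begin{aligned}
\Sigma_2\Sigma_{13|\emp}&=\Sigma_{12|\emp}\Sigma_{23|\emp}+\Sigma_\emp\Sigma_{13|2},\\
\Sigma_2\Sigma_{23|1}&=\Sigma_{12|\emp}\Sigma_{13|2}+\Sigma_{12}\Sigma_{23|\emp},\\
\Sigma_2\Sigma_{12|3}&=\Sigma_{23|\emp}\Sigma_{13|2}+\Sigma_{23}\Sigma_{12|\emp}.
\end{aligned}
\end{equation}
So the move that replaces the label $\{2\}$ by $\{1,3\}$ gives positive values to the three new crossings. Also $\Sigma_2^2\Sigma_{13|\emp}^2>\Sigma_{12|\emp}^2\Sigma_{23|\emp}^2>\Sigma_1\Sigma_2^2\Sigma_3$, so $\Sigma_{13}>0$ by \eqref{eq:face}. The identities \eqref{eq:kashaev} remain true under the substitution $J\mapsto[3]\setminus J$, $kl|I\mapsto kl|([3]\setminus Ikl)$, and this handles the opposite move.
\end{proof}

\section{Polygons of Lagrangian subspaces}

Let $V$ be the complex vector space with basis $e_1,\dots,e_n,e_1^*,\dots,e_n^*$ and bilinear form
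\[
\langle e_k,e_l^*\rangle=\delta_{kl},\qquad\langle e_l^*,e_k\rangle=-\eps\delta_{kl},\qquad\langle e_k,e_l\rangle=\langle e_k^*,e_l^*\rangle=0.
\]
The form is symmetric in the electrical case and symplectic in the Ising case. In both cases we call a maximal isotropic subspace \emph{Lagrangian}. For $J\subseteq[n]$, let $\Lambda(J)$ be spanned by the $e_k$ with $k\in J$ and the $e_k^*$ with $k\notin J$.

\begin{definition}
A \emph{polygon} is a sequence $(\Lambda_i)_{i\in\mathbb Z/2n}$ of Lagrangians in $V$ such that $\dim(\Lambda_{i-1}\cap\Lambda_i)=n-1$ for all $i$ and $\bigcap_i\Lambda_i=0$. The \emph{standard polygon} of a matching $\mu$ is $\Lambda_i^\mu=\Lambda(J_i)$.
\end{definition}

\subsection{Classification of polygons}

\begin{theorem}\label{thm:normal}
Every polygon is isometric to exactly one standard polygon.
\end{theorem}

\begin{proof}
Let $\Lambda$ and $\Lambda'$ be consecutive terms of a polygon, in either order, and let $w\in\Lambda\setminus\Lambda'$. Then
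\begin{equation}\label{eq:adj}
\Lambda'\cap w^\perp=\Lambda'\cap\Lambda,
\end{equation}
since the left side is a hyperplane in $\Lambda'$ that contains the right side. If also $w\in\Lambda_0$, it follows that $\Lambda_0\cap\Lambda'$ is a hyperplane in $\Lambda_0\cap\Lambda$.

For $0\le i\le2n$ put
\[
F_i=\Lambda_0\cap\dots\cap\Lambda_i,\qquad F_i'=\Lambda_i\cap\dots\cap\Lambda_{2n},\qquad\delta_i=n-\dim(\Lambda_0\cap\Lambda_i).
\]
The dimension of $F_i$ falls from $n$ to $0$ in steps of at most one. So $F_i\ne F_{i-1}$ for exactly $n$ indices $\ell_1<\dots<\ell_n$, and $\delta_i=\delta_{i-1}+1$ at each of them by the previous paragraph. In the same way $F_i'\ne F_{i-1}'$ for exactly $n$ indices, and $\delta_i=\delta_{i-1}-1$ at each of them. These two sets of indices therefore partition $[2n]$.

The $F_i$ and the $F_i'$ form two complete flags in $\Lambda_0$, so there is a basis adapted to both. After applying an isometry, we may assume that this basis is $e_1^*,\dots,e_n^*$, with $e_k^*\in F_{\ell_k-1}\setminus F_{\ell_k}$. Define $r_k$ by $e_k^*\in F_{r_k}'\setminus F_{r_k-1}'$. Since $e_k^*\notin\Lambda_{\ell_k}$, we have $\ell_k<r_k$. We obtain a matching $\mu$ such that $\delta_i=\#J_i$ and $e_k^*\in\Lambda_i$ for $k\notin J_i$. Hence $\Lambda_0\cap\Lambda_i=\Span(e_k^*\mid k\notin J_i)$.

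As $\Lambda_i$ is Lagrangian, it is spanned by this intersection and the vectors
\[
e_l+\sum_{k\in J_i}N^i_{kl}e_k^*\qquad(l\in J_i),
\]
for a unique matrix $N^i$ indexed by $J_i$, and $(N^i)^T=\eps N^i$. Suppose that $i'=i\pm1$ and $J_{i'}=J_i\sqcup\{m\}$. By \eqref{eq:adj} with $w=e_m^*$, the displayed vectors for $\Lambda_{i'}$ with $l\neq m$ lie in $\Lambda_i$. Thus $N^i$ is a submatrix of $N^{i'}$. For fixed $k$ and $l$, the indices $i$ with $k,l\in J_i$ form an interval. So all the $N^i$ are submatrices of a single matrix $N=\eps N^T$. The isometry that fixes each $e_k^*$ and sends $e_l$ to $e_l+\sum_kN_{kl}e_k^*$ carries $\Lambda^\mu$ to the given polygon.

Finally, for any cyclic interval,
\begin{equation}\label{eq:dims}
\dim(\Lambda^\mu_a\cap\dots\cap\Lambda^\mu_b)=n-\#\{\text{strands with an endpoint among }t_{a+1},\dots,t_b\}.
\end{equation}
These numbers determine $\mu$.
\end{proof}

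\subsection{Framed polygons}

In the electrical case, let $\hV$ be the orthogonal sum of $V$ and one more hyperbolic plane, with basis $e_0,e_0^*$. Put $\hL_i=\Lambda_i\oplus\C e_0$ for odd $i$ and $\hL_i=\Lambda_i\oplus\C e_0^*$ for even $i$. Define $\hL(J)$ in the same way, using the parity of $\#J$. In the Ising case the hats have no effect. In both cases $\hL_{i-1}\cap\hL_i=\Lambda_{i-1}\cap\Lambda_i$.

\begin{definition}
A \emph{framed polygon} is a polygon together with a Lagrangian $K\subset\hV$ transverse to every $\hL_i$. Let $\cP$ be the space of framed polygons modulo isometries of $V$, with the quotient of the Euclidean topology. Let $\cP_\mu$ be the subset where the polygon is isometric to $\Lambda^\mu$.
\end{definition}

The Lagrangians transverse to $\hL(\emp)$ are the spaces
\[
K_A=\Span\Big(e_l-\sum_kA_{kl}e_k^*\Big)_l\qquad(A\in\cM).
\]
Moreover, $K_A$ is transverse to $\hL(J)$ if and only if $\Sigma_J(A)\ne0$. When $\Sigma_{J_i}(A)\neq0$ for all $i$, we write $[A]_\mu$ for the class of $(\Lambda^\mu,K_A)$. By Theorem~\ref{thm:normal}, $\cP=\bigsqcup_\mu\cP_\mu$, and every point of $\cP_\mu$ has the form $[A]_\mu$.

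\begin{definition}
Let $\cP_\mu^{>0}=\{[A]_\mu\mid A\in\cM_{>0}\}$, and let $\cP_{\ge0}=\bigsqcup_\mu\cP_\mu^{>0}\subset\cP$.
\end{definition}

\begin{proposition}\label{prop:stab}
We have $[A]_\mu=[A']_\mu$ if and only if $A=C^TA'C+E$, where:
\begin{enumerate}
\item $C$ is invertible, $C_{jk}=0$ unless $j=k$ or $j$ encloses $k$, and $C_{00}=1$ in the electrical case;
\item $E\in\cM$, and $E_{kl}=0$ unless $k$ and $l$ are disjoint strands.
\end{enumerate}
In that case, $\Sigma_J(A)=\big(\prod_{k\in J}s_k\big)\Sigma_J(A')$ for all admissible $J$. Here $s_k=C_{kk}$ in the electrical case and $s_k=C_{kk}^2$ in the Ising case.
\end{proposition}

\begin{proof}
The intersection of the $\Lambda^\mu_i$ over $\ell_k\le i<r_k$ is
\begin{equation}\label{eq:W}
W_k=\Span\big(e_k;\ e_j\text{ for $j$ enclosing $k$};\ e_j^*\text{ for $j$ disjoint from $k$}\big).
\end{equation}
An isometry $g$ that fixes $\Lambda^\mu$ preserves $\Lambda(\emp)$ and each $W_k$. So it has the form
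\[
ge_k=\sum_jC_{jk}e_j+\sum_jF_{jk}e_j^*,\qquad ge_k^*=\sum_j(C^{-1})_{kj}e_j^*,
\]
where $C$ is as in (1), $F$ is supported on disjoint pairs, and $E:=C^TF$ satisfies $E^T=\eps E$. Conversely, these formulas define an isometry that preserves $\Lambda(J)$ for every admissible $J$.

If $j$ encloses $k$ and is disjoint from $l$, then $k$ is disjoint from $l$. Since $C^{-1}$ also satisfies (1), it follows that $F$ is supported on disjoint pairs if and only if $C^TF$ is. The condition $gK_A=K_{A'}$ reads $A'C+F=(C^T)^{-1}A$, which proves the first claim. For admissible $J$ we get $A_{\hJ}=C_{\hJ}^TA'_{\hJ}C_{\hJ}$. The second claim follows because $C$ is triangular.
\end{proof}

By this proposition and Lemma~\ref{lem:q}, $\Psi_G$ descends to a map $\cP_\mu^{>0}\to\cB_G/\Rp^{n+1}$. If $G$ is well connected, then $C$ is diagonal and $E=0$. So the top stratum is $\cM_{>0}$ modulo a torus, which in the electrical case is $\widetilde{\OG}_{>0}(n+1,2n)/\Rp^{n+1}$.

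\section{The right twist}

\subsection{Definition of the twist}

Fix a framed polygon. Let $H=\hV/K$, and write $\bar v$ for the class of $v$ in $H$. For a Lagrangian $\Lambda\subset\hV$ transverse to $K$, let $\pi_\Lambda:H\to\Lambda$ be the inverse of the projection, and put
\[
M_\Lambda(h,h')=\langle\pi_\Lambda h,\pi_{\hL_0}h'\rangle.
\]
We abbreviate the subscripts $\hL_i$ and $\hL(J)$ to $i$ and $J$. In particular $M_0=0$.

\begin{lemma}\label{lem:M}
We have $M_\Lambda(h',h)=\eps M_\Lambda(h,h')$ and
\[
(M_\Lambda-M_{\Lambda'})(h,h')=\langle\pi_\Lambda h,\pi_{\Lambda'}h'\rangle.
\]
A vector $h$ is in the kernel of this difference if and only if $\pi_\Lambda h=\pi_{\Lambda'}h$. So the kernel is the image of $\Lambda\cap\Lambda'$.
\end{lemma}

\begin{proof}
Any two lifts of $h$ differ by an element of the isotropic space $K$. Expanding $\langle\pi_\Lambda h-\pi_0h,\pi_\Lambda h'-\pi_0h'\rangle=0$ gives the first claim. Expanding $\langle\pi_\Lambda h-\pi_{\Lambda'}h,\pi_0h'-\pi_{\Lambda'}h'\rangle=0$ gives the second. The last claim holds because $(\Lambda')^\perp=\Lambda'$.
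\end{proof}

In the electrical case, define $x_\Lambda\in H^*$ by $x_\Lambda(h)=\langle\pi_\Lambda h,e_0+e_0^*\rangle$. Our convention is $(x\wedge y)(h,h')=x(h)y(h')-x(h')y(h)$.

\begin{lemma}\label{lem:wedge}
In the electrical case, suppose that $\Lambda\ni e_0$ and $\Lambda'\ni e_0^*$ are transverse to $K$ and meet in dimension $n-1$. Then $x_\Lambda,x_{\Lambda'}$ are dual to $\bar e_0,\bar e_0^*$, and $M_\Lambda-M_{\Lambda'}=x_\Lambda\wedge x_{\Lambda'}$.
\end{lemma}

\begin{proof}
Clearly $x_\Lambda(\bar e_0)=1$. By skew-symmetry, $x_\Lambda(\bar e_0^*)=(M_\Lambda-M_{\Lambda'})(\bar e_0^*,\bar e_0^*)=0$. The same argument applies to $x_{\Lambda'}$. Both functionals vanish on the image of $\Lambda\cap\Lambda'$, which has codimension two. So the two skew-symmetric forms have the same kernel, and both take the value $1$ on $(\bar e_0,\bar e_0^*)$.
\end{proof}

In the Ising case, $M_i-M_{i-1}$ is symmetric of rank one. So we have functionals $x_i\in H^*$ with
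\begin{equation}\label{eq:step}
M_i-M_{i-1}=\begin{cases}x_i\wedge x_{i-1}&\text{in the electrical case,}\\ (-1)^{i-1}x_i\otimes x_i&\text{in the Ising case,}\end{cases}
\end{equation}
where the second line defines $x_i$ up to sign.

\begin{definition}
The \emph{right twist} $\rt$ sends a framed polygon to the image of the map $(x_1,\dots,x_{2n}):H\to\C^{2n}$. In the Ising case, the image is taken up to signs of coordinates.
\end{definition}

\begin{theorem}\label{thm:homeo}
The right twist is a homeomorphism $\cP\to\cX$. In the electrical case, the images of the strata $\cP_\mu$ are the open electroid varieties.
\end{theorem}

\begin{proof}
Suppose that all the $x_i$ vanish on $h$. By \eqref{eq:step} and Lemma~\ref{lem:M}, $\pi_ih$ does not depend on $i$, so it lies in $\bigcap_i\hL_i=0$. Hence $H$ embeds in $\C^{2n}$. Summing \eqref{eq:step} over $i$ shows that the image is isotropic. So $\rt$ is a well-defined continuous map $\cP\to\cX$.

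We construct its inverse. Given $X\in\IG$ or $X\in\OG$, let $x_i\in X^*$ be the coordinate functionals. Define forms $M_i$ on $X$ by $M_0=0$ and \eqref{eq:step}. Isotropy of $X$ says that $M_{2n}=0$. Give $X\oplus X^*$ the form
\[
\langle(h,\xi),(h',\xi')\rangle=\xi(h')-\eps\,\xi'(h),
\]
and set
\begin{equation}\label{eq:graphs}
K=0\oplus X^*,\qquad\hL_i=\{(h,M_i(h,\cdot))\mid h\in X\}.
\end{equation}
These are Lagrangian, and $K$ is transverse to each $\hL_i$.

In the Ising case $x_i\ne0$, because a nondegenerate space of dimension $2n-1$ has no isotropic subspace of dimension $n$. In the electrical case $x_{i-1}$ and $x_i$ are independent, because $\one_\bullet,\one_\circ\in X$. In both cases it follows that $\dim(\hL_{i-1}\cap\hL_i)=n-1$ and $\bigcap_i\hL_i=0$.

In the electrical case we also set $e_0=(\one_\bullet,x_0)$ and $e_0^*=(\one_\circ,0)$, which form a hyperbolic pair. Summing \eqref{eq:step} gives
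\[
\big(M_i(\one_\bullet,\cdot),\,M_i(\one_\circ,\cdot)\big)=\begin{cases}(x_0,\,-x_i)&\text{if $i$ is odd,}\\ (x_0-x_i,\,0)&\text{if $i$ is even.}\end{cases}
\]
So $\hL_i$ contains $e_0$ for odd $i$ and $e_0^*$ for even $i$, and it is the direct sum of that line and a Lagrangian in $\Span(e_0,e_0^*)^\perp$. The same formulas give $\langle(h,M_i(h,\cdot)),e_0+e_0^*\rangle=x_i(h)$.

Choose an isometry $X\oplus X^*\to\hV$, respecting $e_0$ and $e_0^*$ in the electrical case. We obtain a framed polygon with twist $X$. The isometry is unique up to an isometry of $V$, and locally it can be chosen to depend continuously on $X$. In the Ising case the $M_i$ are unaffected by sign changes. So we have a continuous right inverse $\cX\to\cP$.

It is also a left inverse. Indeed, for any framed polygon, $v\mapsto(\bar v,\langle v,\pi_0(\cdot)\rangle)$ is an isometry $\hV\to H\oplus H^*$. It takes $K$ and the $\hL_i$ to the spaces \eqref{eq:graphs}. In the electrical case it takes $e_0$ and $e_0^*$ to the pair above, by Lemma~\ref{lem:wedge}.

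Finally, consider the electrical case and a cyclic interval $a,\dots,b$ with at least two elements. The common kernel of $x_a,\dots,x_b$ is the image of $\Lambda_a\cap\dots\cap\Lambda_b$. By \eqref{eq:dims}, the ranks of cyclic intervals of columns determine $\mu$ and are determined by it.
\end{proof}

\subsection{The twist and conductances}

\begin{proposition}\label{prop:elec}
In the electrical case, let $G$ be reduced with matching $\mu$, and let $A\in\cM$ be such that $\Psi_G(A)$ is nowhere zero. Then $\rt[A]_\mu=\Meas_G(q_G\Psi_G(A))$.
\end{proposition}

\begin{proof}
Let $c=q_G\Psi_G(A)$. For each region $u$, the space $\hL(J(u))$ is transverse to $K_A$, so $x_u:=x_{J(u)}$ is defined. We claim that $u\mapsto x_u(h)$ is holomorphic for every $h\in H$. Let $u,f,v,g$ be the regions around a crossing $e$ of strands $k<l$, as in \eqref{eq:CR}. Summing Lemma~\ref{lem:wedge} around $e$ gives
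\begin{equation}\label{eq:closed}
0=x_u\wedge x_f+x_f\wedge x_v+x_v\wedge x_g+x_g\wedge x_u=(x_u-x_v)\wedge(x_f-x_g).
\end{equation}
So it suffices to check \eqref{eq:CR} on one vector on which $x_u-x_v$ is nonzero. We use $\bar e_k$.

If $k\in J$, then $\pi_J\bar e_k=e_k$ and $x_J(\bar e_k)=0$. Now let $k\notin J$. For a list of indices, let $\pf(\cdots)$ be the Pfaffian of $A$ with rows and columns in that order. Let $P(\cdots)$ be the same, with $0$ prepended if the list has odd length. We show that
\begin{equation}\label{eq:xJ}
x_J(\bar e_k)=(-1)^{\#J}P(J,k)/P(J).
\end{equation}
Write $\pi_J\bar e_k=\sum_{j\in\hJ}\alpha_je_j+\sum_{j\notin\hJ}\gamma_je_j^*$. Since $\bar e_j=\sum_iA_{ij}\bar e_i^*$, we have
\[
A_{ik}=\sum_{j\in\hJ}A_{ij}\alpha_j+\gamma_i,
\]
where $\gamma_i=0$ for $i\in\hJ$. If $\#J$ is even, then $x_J(\bar e_k)=\gamma_0=(A/J)_{0k}=\pf(J,0,k)/\pf(J)$, which is \eqref{eq:xJ}. If $\#J$ is odd, then $x_J(\bar e_k)=\alpha_0$. The Pfaffian $\pf(k,J)$ is a linear function of the vector $(A_{ik})_{i\in J}$, and this function vanishes on $(A_{ij})_{i\in J}$ for $j\in J$. Hence $\alpha_0\pf(0,J)=\pf(k,J)=-\pf(J,k)$, which is again \eqref{eq:xJ}.

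Let $I,Ik,Ikl,Il$ be the labels around $e$. By \eqref{eq:xJ}, $x_I(\bar e_k)$ and $x_{Il}(\bar e_k)$ are nonzero, and
\[
\frac{x_I(\bar e_k)}{x_{Il}(\bar e_k)}=\frac{P(I,k)P(I,l)}{P(I)P(I,k,l)}=(-1)^{\#I}\frac{\Sigma_{Ik}\Sigma_{Il}}{\Sigma_I\Sigma_{Ikl}}.
\]
In the last step, the signs from sorting the lists cancel because $k<l$, and the signs in \eqref{eq:cartan} contribute $(-1)^{\#I}$.

If $\#I$ is even, take $(u,f,v,g)=(Ik,Ikl,Il,I)$. Then \eqref{eq:CR} reads $x_I(\bar e_k)=c(e)x_{Il}(\bar e_k)$. If $\#I$ is odd, take $(u,f,v,g)=(I,Ik,Ikl,Il)$. Then \eqref{eq:CR} reads $-x_{Il}(\bar e_k)=c(e)x_I(\bar e_k)$. Both hold by \eqref{eq:q}, which proves the claim.

Therefore $\rt[A]_\mu\subseteq\Meas_G(c)$. On the space of all holomorphic functions, the evaluation functionals satisfy \eqref{eq:closed} at every crossing. Summing over the crossings shows that $\Meas_G(c)$ is isotropic for $\Omega$. So its dimension is at most $n+1$, and the inclusion is an equality.
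\end{proof}

\subsection{The twist and Ising couplings}

\begin{proposition}\label{prop:ising}
In the Ising case, let $G$ be reduced with matching $\mu$, and let $A\in\cM_{>0}$. Then $\rt[A]_\mu=\Meas_G(q_G\Psi_G(A))$.
\end{proposition}

\begin{proof}
For $k\notin J$, let $y_{k|J}(h)$ be the coefficient of $e_k^*$ in $\pi_Jh$. Then $y_{k|J}(\bar e_l)=(A/J)_{kl}$ for $l\notin J$. By Lemma~\ref{lem:M}, the form $M_{Jk}-M_J$ has the same kernel as $y_{k|J}$ and takes the value $1$ on $(\bar e_k,\bar e_k^*)$. Since $(A/J)_{kk}=(-1)^{\#J}\Sigma_{Jk}/\Sigma_J$, we get
\[
M_{Jk}-M_J=(-1)^{\#J}z_{k|J}\otimes z_{k|J},\qquad z_{k|J}:=(-1)^{\#\{j\in J\mid j>k\}}\sqrt{\Sigma_J/\Sigma_{Jk}}\;y_{k|J}.
\]
So in \eqref{eq:step} we may take
\begin{equation}\label{eq:xi}
x_i=(-1)^{\#\{j\mid\ell_j\le i\}}z_{k|J},\qquad\text{where }\{J_{i-1},J_i\}=\{J,Jk\}.
\end{equation}

Next let $k<l$ be outside $I$. Evaluating on the image of the basis of $\Lambda(Ik)$ shows that
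\[
y_{l|Ik}=y_{l|I}-\frac{(A/I)_{lk}}{(A/I)_{kk}}\,y_{k|I},
\]
and the same holds with $k$ and $l$ exchanged. By \eqref{eq:face} and positivity, there is $\theta>0$ with
\[
\sinh\theta=\sqrt{\frac{\Sigma_I\Sigma_{Ikl}}{\Sigma_{Ik}\Sigma_{Il}}},\qquad\cosh\theta=\frac{\Sigma_{kl|I}}{\sqrt{\Sigma_{Ik}\Sigma_{Il}}}.
\]
Using \eqref{eq:schur}, the two relations become
\[
\sinh\theta\;z_{l|Ik}=z_{l|I}-\cosh\theta\;z_{k|I},\qquad\sinh\theta\;z_{k|Il}=\cosh\theta\;z_{l|I}-z_{k|I}.
\]
Equivalently,
\begin{equation}\label{eq:rot}
(z_{k|Il},\,z_{l|I})=(z_{l|Ik},\,z_{k|I})\,R_\theta.
\end{equation}

Now build $G$ by Lemma~\ref{lem:build}. To each intermediate graph $G'$ with $m$ strands, attach the $m\times2m$ matrix $(x_i(\bar e_j^*))_{j\le m,\,i\le2m}$, where $x_i$ is defined by \eqref{eq:xi} for $G'$. We check that these matrices obey the rules of Theorem~\ref{thm:gp} up to row operations, with $c=q_G\Psi_G(A)$.

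Operation (a) adds strand $m$ and inserts two equal columns. By the sign in \eqref{eq:xi}, it negates the columns to their right. The new row is nonzero exactly in the two new columns, because $y_{k|J}(\bar e_m^*)=0$ when $m\notin Jk$. Row operations then clear the other entries of these columns. This is rule (a).

In operation (b), columns $i$ and $i+1$ carry the same sign in \eqref{eq:xi}, and they change according to \eqref{eq:rot}. The new region $Il$ is black exactly when $i$ is odd, so $\sinh^2\theta=c(e)^{(-1)^i}$. This is rule (b).
\end{proof}

\subsection{The commutative diagram}

\begin{theorem}\label{thm:main}
In both cases, $\rt$ restricts to a homeomorphism $\cP_{\ge0}\to\cX_{\ge0}$. For every reduced $G$ with matching $\mu$, the diagram \eqref{eq:square} commutes and consists of homeomorphisms.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:elec} and \ref{prop:ising}, $\rt=\Meas_G\circ q_G\circ\Psi_G$ on $\cP_\mu^{>0}$. The map $\Psi_G$ is onto by Proposition~\ref{prop:onto}. The maps $q_G$ and $\Meas_G$ are homeomorphisms by Lemma~\ref{lem:q} and Theorems~\ref{thm:lam} and \ref{thm:gp}. So $\rt(\cP_\mu^{>0})=\cX_\mu^{>0}$. By Theorem~\ref{thm:homeo}, $\rt$ is a homeomorphism on each $\cP_\mu^{>0}$ and on their union. It follows that $\Psi_G$ is a homeomorphism too.
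\end{proof}

In particular, $\cP_{\ge0}$ is the closure of its top stratum, and its strata have the same closure relations as the cells of $\cX_{\ge0}$. On the top electrical stratum, the other three maps in \eqref{eq:square} are those of \cite{Geo}, up to complementing the labels. So $\rt$ agrees with George's twist there.

\begin{remark}\label{rem:strata}
Under a Y-$\Delta$ move, $\Psi_G$ changes by \eqref{eq:cube} in the electrical case, and by \eqref{eq:face} and \eqref{eq:kashaev} in the Ising case. The values of $B$ at $d_0,d_{\ell_1},\dots,d_{\ell_n}$ do not change, and they split off the factor $\Rp^{n+1}$, as in the proof of Lemma~\ref{lem:q}. So the strata of $\cP_{\ge0}\times\Rp^{n+1}$ are parameterized by the spaces $\cB_G$, compatibly with moves.
\end{remark}

\begin{remark}\label{rem:fail}
George rescales the columns of the Muller--Speyer twist to obtain a subspace that is coisotropic for a form pairing the two ends of each strand. This cannot be done on every cell. Take $\mu=\{\{1,2\},\{3,5\},\{4,6\}\}$. Any point of its positroid cell has column relations with supports $\{2,6\}$ and $\{2,3,4,5\}$. These two relations are not orthogonal for any nondegenerate form $\sum_ka_k\xi_{\ell_k}\xi_{r_k}$. Since the Muller--Speyer twist and column rescalings preserve the positroid cell, they never produce a coisotropic subspace.
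\end{remark}

\section{The left twist}

Let $X\in\rt(\cP_\mu)$. In the Ising case, fix any representative in $\OG$. For each strand $k$, choose $h_k\in X$ as follows.
\begin{itemize}
\item Electrical case: $h_k(d_i)=0$ for $\ell_k\le i<r_k$, and $h_k(d_{\ell_k-1})\neq0$.
\item Ising case: $h_k(t_i)=0$ for $\ell_k<i<r_k$, and $h_k(t_{\ell_k})\neq0$.
\end{itemize}
In the electrical case, let $A\in\cM$ be the matrix of Theorem~\ref{thm:intro2}. In the Ising case, let $A$ be the symmetric matrix with
\begin{equation}\label{eq:Aising}
A_{kl}=\sum_{i=1}^{\ell_k}(-1)^{i-1}h_k(t_i)h_l(t_i)\qquad(k\le l).
\end{equation}

\begin{definition}
The \emph{left twist} of $X$ is $\lt(X)=[A]_\mu$.
\end{definition}

\begin{theorem}\label{thm:left}
The vectors $h_k$ exist. For every choice of them, $[A]_\mu$ is defined and equals $\rt^{-1}(X)$.
\end{theorem}

\begin{proof}
Write $X=\rt[A']_\mu$ and identify $X$ with $H=\hV/K_{A'}$. Let $h\in H$ and $v=\pi_{\ell_k}h$. By \eqref{eq:step} and Lemma~\ref{lem:M}, $h$ satisfies the vanishing conditions for strand $k$ if and only if $v$ lies in the space $W_k$ of \eqref{eq:W}. In the electrical case we also use here that $x_i(h)=0$ if and only if $\pi_ih\in V$.

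Given the vanishing conditions, the nonvanishing condition says that $v\notin\hL_{\ell_k-1}$. All the basis vectors in \eqref{eq:W} other than $e_k$ lie in $\hL_{\ell_k-1}$. So the allowed vectors $h_k$ are exactly the classes of the vectors
\[
v_k=\sum_jC_{jk}e_j+\sum_jF_{jk}e_j^*,
\]
where $C$ is as in Proposition~\ref{prop:stab} and $F$ is supported on disjoint pairs. In particular, they exist.

We have $\pi_0h_l=\sum_j(A'C+F)_{jl}\,e_j^*$. For $1\le k\le l$, summing \eqref{eq:step} gives
\[
A_{kl}=M_{\ell_k}(h_k,h_l)=\langle v_k,\pi_0h_l\rangle=(C^TA'C+C^TF)_{kl}.
\]
In the electrical case we also have $A_{0l}=\langle e_0,\pi_0h_l\rangle=(C^TA'C)_{0l}$. Thus $A-C^TA'C$ belongs to $\cM$ and agrees with $C^TF$ on and above the diagonal. So it is supported on disjoint pairs, and Proposition~\ref{prop:stab} shows that $[A]_\mu$ is defined and equals $[A']_\mu$.
\end{proof}

\begin{corollary}\label{cor:inverse}
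Let $G$ be reduced with matching $\mu$, let $X\in\rt(\cP_\mu)$, and let $A$ be as above.
\begin{enumerate}
\item In both cases, if $X=\Meas_G(c)$ with $c\in\cR_G$, then $c=q_G\Psi_G(A)$.
\item In the electrical case, $X=\Meas_G(c)$ for some nowhere zero complex $c$ if and only if $\Psi_G(A)$ is nowhere zero, and then $c=q_G\Psi_G(A)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $X=\Meas_G(c)$. By Lemma~\ref{lem:q} and Proposition~\ref{prop:onto}, there is $A'$ with $q_G\Psi_G(A')=c$, and we may take $A'\in\cM_{>0}$ if $c$ is positive. By Propositions~\ref{prop:elec} and \ref{prop:ising}, $X=\rt[A']_\mu$. Hence $[A]_\mu=[A']_\mu$ by Theorem~\ref{thm:left}. By Proposition~\ref{prop:stab}, $\Psi_G(A)$ and $\Psi_G(A')$ lie in the same orbit of $(\C^\times)^{n+1}$. So $\Psi_G(A)$ is nowhere zero and $q_G\Psi_G(A)=c$. The converse in (2) follows from Theorem~\ref{thm:left} and Proposition~\ref{prop:elec}.
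\end{proof}

\section{Examples of the inverse map}

\begin{example}
Let $G$ be the star with center $u$ and four boundary vertices, and let $c_1,\dots,c_4$ be its conductances. This graph is reduced but not well connected. Its strands are $\{1,4\}$, $\{2,7\}$, $\{3,6\}$ and $\{5,8\}$, so strand $2$ encloses strand $3$, and strands $1$ and $4$ are disjoint. The labels of $d_1,\dots,d_8$ are
\[
1,\quad12,\quad123,\quad23,\quad234,\quad24,\quad4,\quad\emp,
\]
and $J(u)=\{2\}$. For $i\neq j$ we have $L_{ij}=c_ic_j/(c_1+c_2+c_3+c_4)$. Put
\[
D=(L_{12}+L_{13}+L_{14})L_{24}+L_{12}L_{14}.
\]
By \eqref{eq:response}, we may take the following values on $d_1,\dots,d_8$:
\begin{align*}
h_1&=(0,\,0,\,0,\,-L_{23},\,1,\,L_{13}+L_{34},\,0,\,L_{13}),\\
h_2&=(-L_{24},\,0,\,0,\,0,\,0,\,0,\,L_{12},\,D),\\
h_3&=(-1,\,-L_{12},\,0,\,0,\,0,\,L_{13},\,0,\,L_{13}+L_{14}),\\
h_4&=(-1,\,-L_{12}-L_{13},\,0,\,-L_{13},\,0,\,0,\,0,\,L_{14}).
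\end{align*}
The upper triangle of $A$ is
\[
\begin{bmatrix}
0&L_{13}&D&L_{13}+L_{14}&L_{14}\\
&0&L_{13}L_{24}&L_{13}&L_{13}\\
&&0&L_{12}L_{14}&L_{12}L_{14}\\
&&&0&0\\
&&&&0
\end{bmatrix}.
\]
So $\Sigma_{123}=L_{12}L_{13}L_{24}$ and $\Sigma_{234}=L_{12}L_{13}L_{14}$, and Corollary~\ref{cor:inverse} gives
\begin{align*}
c_1&=\frac{\Sigma_1\Sigma_2}{\Sigma_\emp\Sigma_{12}}=\frac{D}{L_{24}},&
c_2&=\frac{\Sigma_{123}\Sigma_2}{\Sigma_{12}\Sigma_{23}}=\frac{D}{L_{14}},\\
c_3&=\frac{\Sigma_{234}\Sigma_2}{\Sigma_{23}\Sigma_{24}}=\frac{DL_{13}}{L_{12}L_{14}},&
c_4&=\frac{\Sigma_4\Sigma_2}{\Sigma_{24}\Sigma_\emp}=\frac{D}{L_{12}}.
\end{align*}
These are correct because $D=c_1c_2c_4/(c_1+c_2+c_3+c_4)$.
\end{example}

\begin{example}
Consider the Ising model on the star with three edges, all with coupling $\beta$. The boundary correlations all equal $m=\tanh^2\beta$. The labels of $d_1,\dots,d_6$ are $1,12,123,23,3,\emp$, and the center has label $2$. We may take
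\begin{align*}
h_1&=(2m,\,0,\,0,\,2m,\,1+m,\,1+m),\\
h_2&=(1+m,\,1-m,\,0,\,0,\,1-m,\,1+m),\\
h_3&=(1+m,\,1+m,\,2m,\,0,\,0,\,2m).
\end{align*}
Then \eqref{eq:Aising} gives
\[
A=2m\begin{bmatrix}2m&1+m&1+m\\1+m&2&1+m\\1+m&1+m&2m\end{bmatrix}.
\]
Hence $\Sigma_1=\Sigma_3=4m^2$, $\Sigma_2=4m$, $\Sigma_{12}=\Sigma_{23}=4m^2(1-m)^2$ and $\Sigma_{123}=16m^4(1-m)^2$. All three biratios equal $4m/(1-m)^2=\sinh^2(2\beta)$.
\end{example}

\begin{thebibliography}{BGKT}

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Parametrizations of canonical bases and totally positive matrices}, Adv. Math. 122 (1996).

\bibitem[BGKT]{BGKT} B. Bychkov, V. Gorbounov, A. Kazakov and D. Talalaev, \emph{Electrical networks, Lagrangian Grassmannians and symplectic groups}, arXiv:2109.13952.

\bibitem[Che]{Che} D. Chelkak, \emph{Ising model and s-embeddings of planar graphs}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).

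\bibitem[CGS]{CGS} S. Chepuri, T. George and D. E. Speyer, \emph{Electrical networks and Lagrangian Grassmannians}, arXiv:2106.15418.

\bibitem[CGV]{CGV} Y. Colin de Verdi\`ere, I. Gitler and D. Vertigan, \emph{R\'eseaux \'electriques planaires II}, Comment. Math. Helv. 71 (1996).

\bibitem[CO]{CO} C. Conley and V. Ovsienko, \emph{Lagrangian configurations and symplectic cross-ratios}, Math. Ann. 375 (2019).

\bibitem[CIM]{CIM} E. Curtis, D. Ingerman and J. Morrow, \emph{Circular planar graphs and resistor networks}, Linear Algebra Appl. 283 (1998).

\bibitem[GP]{GP} P. Galashin and P. Pylyavskyy, \emph{Ising model and the positive orthogonal Grassmannian}, Duke Math. J. 169 (2020).

\bibitem[Geo]{Geo} T. George, \emph{The twist for electrical networks and the inverse problem}, arXiv:2305.10074.

\bibitem[GK]{GK} A. Goncharov and R. Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

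\bibitem[HS]{HS} A. Henriques and D. E. Speyer, \emph{The multidimensional cube recurrence}, Adv. Math. 223 (2010).

\bibitem[Kaz]{Kaz} A. Kazakov, \emph{Inverse problems related to electrical networks and the geometry of non-negative Grassmannians}, Physica D 483 (2025).

\bibitem[KP1]{KP1} R. Kenyon and R. Pemantle, \emph{Double-dimers, the Ising model and the hexahedron recurrence}, J. Combin. Theory Ser. A 137 (2016).

\bibitem[KP2]{KP2} R. Kenyon and R. Pemantle, \emph{Principal minors and rhombus tilings}, J. Phys. A 47 (2014).

\bibitem[KW]{KW} R. Kenyon and D. Wilson, \emph{The space of circular planar electrical networks}, SIAM J. Discrete Math. 31 (2017).

\bibitem[Knu]{Knu} D. Knuth, \emph{Overlapping Pfaffians}, Electron. J. Combin. 3 (1996).

\bibitem[Lam]{Lam} T. Lam, \emph{Electroid varieties and a compactification of the space of electrical networks}, Adv. Math. 338 (2018).

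\bibitem[MSc]{MSc} B. Marsh and J. Scott, \emph{Twists of Pl\"ucker coordinates as dimer partition functions}, Comm. Math. Phys. 341 (2016).

\bibitem[MS]{MS} G. Muller and D. E. Speyer, \emph{The twist for positroid varieties}, Proc. Lond. Math. Soc. 115 (2017).

\bibitem[NS]{NS} J. Nimmo and W. Schief, \emph{Superposition principles associated with the Moutard transformation: an integrable discretization of a $(2+1)$-dimensional sine-Gordon system}, Proc. Roy. Soc. London Ser. A 453 (1997).

\bibitem[Pos]{Pos} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem[SSS]{SSS} D. Shen, M. Smith and D. E. Speyer, \emph{Electroid varieties and the Lagrangian Grassmannian}, Proceedings of FPSAC 2026; full version arXiv:2607.05576.

\bibitem[Smi]{Smi} S. Smirnov, \emph{Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model}, Ann. of Math. 172 (2010).

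\end{thebibliography}

\end{document}
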